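\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PSL}{PSL}

\title{On Skresanov's group with exactly one noncommutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{noncommutator} of a group is an element which is not of the form $[x,y]=x^{-1}y^{-1}xy$.
Answering a question of MacHale, Skresanov showed by computer that a certain group of shape
$2^{21}{:}M_{11}$ has exactly one noncommutator. We give a short proof of this theorem which needs no computer.
It uses linear algebra over $\mathbb F_2$ and classical properties of the Mathieu group $M_{11}$.
\end{abstract}

\section{Introduction}

Nonabelian finite simple groups have no noncommutators~\cite{ore}, but finite perfect groups may have them.
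Isaacs~\cite{isaacs} and Guralnick~\cite{gural} found examples inside wreath products, and further background
is collected in~\cite{kappe}. Problem 17.76 of the Kourovka notebook~\cite{kourovka}, due to MacHale, concerns the extreme case.
\medskip

\noindent
\textbf{Question 17.76.} \emph{Can a finite group of order greater than $2$ have a unique noncommutator?}
\medskip

Skresanov~\cite{skresanov} proved that it can. Independently, Hatem and Siniora~\cite{hs} searched the library
of perfect groups in GAP, found two examples of order $368640$, and showed that this order is the least possible.
Both proofs are machine computations, and we are not aware of an earlier proof of another kind.

Skresanov's example is the following. Let $M=M_{11}$ act on the set $\Omega$ of the $22$ cosets of a subgroup $A_6$,
let $H=C_2\wr_\Omega M$, and put $G=[H,H]$. This group is denoted by $G_{MacHale}$ in~\cite{skresanov}.

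\begin{theorem}[Skresanov]
The order of $G$ is $16609443840$, and exactly one element of $G$ is a noncommutator.
\end{theorem}

The proof in~\cite{skresanov} computes the $1280$ conjugacy classes of $G$, finds commutators in $1279$ of them by a random search,
and excludes the last one by a test which runs over all classes.
We work instead with the cosets of the normal subgroup $V$ of order $2^{21}$.
By a standard calculation, whose idea goes back at least to~\cite{isaacs}, the commutators of the lifts of $x,y\in M$
form an affine subspace of the coset $[x,y]V$. Over an element of order greater than $2$, one such subspace is the whole coset.
Over an involution we find seven hyperplanes whose equations add up to zero; they cover the coset because seven is odd.
In $V$ itself, elements of orders $8$ and $11$ account for all vectors but one.
The only explicit calculations are a few products of permutations of degree at most $11$ and one commutator of $2\times2$ matrices,
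and all of them are displayed in Section~2.

As in~\cite{skresanov}, central products give further examples.

\begin{corollary}[Skresanov]
Finite groups with a unique noncommutator can have arbitrarily large order.
\end{corollary}
\begin{proof}
The noncommutator $t$ of $G$, being unique, is a central involution. Factor $G^n$ by the subgroup of those tuples in $\langle t\rangle^n$
which have an even number of entries $t$. A coset is a commutator if and only if it contains a tuple with no entry equal to $t$.
If a tuple has an entry outside $\langle t\rangle$, all its entries $t$ can be absorbed into that one.
The only other nontrivial coset is that of $(t,1,\dots,1)$, and each of its tuples has an entry $t$.
\end{proof}

\section{How to find the commutators of $G$ by hand}

Groups act on the right. We realize $M$ on $\Delta=\{1,\dots,11\}$ by its classical generators~\cite{carmichael}
\[
a=(1,2,3,4,5,6,7,8,9,10,11),\qquad s=(3,7,11,8)(4,10,5,6),
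\]
and use the following standard facts, see~\cite[p.~18]{atlas}.

\begin{itemize}
\item[(M1)] $M$ is simple of order $7920$ and sharply $4$-transitive on $\Delta$. The stabilizer $M_\alpha$ of $\alpha\in\Delta$
has a subgroup $N_\alpha\cong A_6$ of index $2$, which contains all involutions of $M_\alpha$.
\item[(M2)] $M$ has five classes of maximal subgroups, of indices $11$, $12$, $55$, $66$, $165$.
The class $\mathcal L$ of index $12$ consists of twelve copies of $\PSL_2(11)$.
\item[(M3)] The element orders in $M$ are $1,2,3,4,5,6,8,11$. Elements of equal order are conjugate up to inversion,
and an element of order $11$ is conjugate to its cube. The centralizer of an element of order $4$ is cyclic of order $8$.
Elements of orders $2$, $5$, $8$ have cycle types $1^32^4$, $1^15^2$, $1^12^18^1$ on $\Delta$.
\item[(M4)] An involution lies in exactly four members of $\mathcal L$. Its centralizer has two orbits on $\Delta$, of lengths $3$ and $8$.
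\end{itemize}

The point stabilizers of $M$ on $\Omega$ are the groups $N_\alpha$. Thus $\Omega$ is partitioned into eleven \emph{pairs} $p_\alpha$,
$\alpha\in\Delta$, which $M$ permutes as it permutes $\Delta$. An element of $M_\alpha$ swaps the two points of $p_\alpha$
if and only if it lies outside $N_\alpha$.

Identify the base group of $H$ with the $\mathbb F_2$-space of subsets of $\Omega$, the sum being the symmetric difference.
Let $V$ be the subspace of sets of even size, and let $t=\Omega\in V$.
The group $[H,H]$ contains $[M,M]=M$ and all the sets $\{\omega\}+\{\omega^g\}$, $g\in M$, which span $V$.
Since $MV$ has index $2$ in $H$, we get
\[
G=MV,\qquad |G|=7920\cdot2^{21}=16609443840.
\]

The dual space $V^*$ consists of the subsets $f\subseteq\Omega$ \emph{taken up to complement}, with $f(w)=|f\cap w|\bmod 2$.
For $K\le M$, let $\Fix(K)$ be the space of $K$-fixed vectors of $V^*$.

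\begin{lemma}\label{lift}
Let $x,y\in M$ and $w\in V$. Then $[x,y]w=[xu,yv]$ for some $u,v\in V$ if and only if $f(w)=0$ for all $f\in\Fix(\langle x,y\rangle)$.
\end{lemma}
\begin{proof}
Put $c=[x,y]$. Expanding the commutator gives
\[
[xu,yv]=c\cdot\bigl((u^y+u^c)+(v+v^{xc})\bigr).
\]
As $u$ and $v$ vary, the second factor runs over a subspace of $V$. A functional vanishes on this subspace if and only if it is fixed by
$y^{-1}c=(y^{-1})^{xy}$ and by $xc=x^{xy}$. These two elements generate $\langle x,y\rangle^{xy}=\langle x,y\rangle$.
\end{proof}

Let $P\le V^*$ be the span of the pairs. Its vectors correspond to the subsets of $\Delta$ up to complement, so $\dim P=10$.

\begin{lemma}\label{fix}
The following hold.
\begin{itemize}
\item[\textup{(a)}] If $g\in M$ has order $8$, then its cycles on $\Omega$ have lengths $2,4,8,8$, and the $4$-cycle lies over the $2$-cycle of $g$ on $\Delta$.
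\item[\textup{(b)}] $\Fix(M_\alpha)=\langle p_\alpha\rangle$ and $\Fix(M)=0$.
\item[\textup{(c)}] Each $L\in\mathcal L$ has two orbits on $\Omega$, and each orbit meets every pair in one point.
If $f_L\in V^*$ is the vector they define, then $\Fix(K)=\langle f_L\rangle$ for all $K\le L$ of order divisible by $11$.
\item[\textup{(d)}] The sums $f_L+f_{L'}$, where $L,L'\in\mathcal L$, span $P$. The sum of the $f_L$ over a nonempty proper subset of $\mathcal L$ is nonzero.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $A_6$ has no element of order $8$, there is a $2$-cycle over the fixed point of $g$. Over the $8$-cycle there are two $8$-cycles.
As $M$ is simple, $g$ is an even permutation of $\Omega$, so the remaining four points form a $4$-cycle and not two $2$-cycles.

(b) Being normal in the $2$-transitive group $M_\alpha$, the group $N_\alpha$ is transitive on $\Delta\setminus\{\alpha\}$.
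If $g\in M_\alpha$ has order $8$, then $g^2\in N_\alpha$ swaps the points of some pair by~(a).
Hence $N_\alpha$ is transitive on $\Omega\setminus p_\alpha$.
Let $f\in\Fix(M_\alpha)$. Since $N_\alpha$ has no subgroup of index $2$, it preserves both sets representing $f$, so one of them lies in $p_\alpha$.
This set is smaller than its complement, so it is $M_\alpha$-invariant and equals $\varnothing$ or $p_\alpha$.
Finally, $\Fix(M)\le\langle p_1\rangle\cap\langle p_2\rangle=0$.

(c) An element $x\in L$ of order $11$ is transitive on $\Delta$, so it has two cycles on $\Omega$, each meeting every pair once.
These are the orbits of $L$. Otherwise $L$ would be transitive with a point stabilizer of order $30$,
and every group of order $30$ has an element of order $15$, contrary to~(M3).
Having odd order, $x$ cannot swap a set with its complement. Hence $\Fix(\langle x\rangle)=\langle f_L\rangle=\Fix(L)$, and the claim follows.

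(d) By~(c), the sums $f_L+f_{L'}$ lie in $P$, while $f_L\notin P$. The sums span an $M$-submodule, which is nonzero because $\Fix(M)=0$.
Now $a$ acts nontrivially on $P$, and $2$ has order $10$ modulo $11$, so $P$ is irreducible. Thus the sums span $P$,
and the twelve vectors $f_L$ span a space of dimension $11$.
It follows that exactly one nonempty subset of $\mathcal L$ has sum zero. This subset is $M$-invariant, so it is $\mathcal L$.
\end{proof}

The next three lemmas treat the cosets $cV$, $c\in M$, according to the order of $c$. Together they prove the Theorem.

\begin{lemma}
The only element of $V$ which is not a commutator in $G$ is $t$.
\end{lemma}
\begin{proof}
Suppose that $t=[xu,yv]$ with $x,y\in M$ and $u,v\in V$. Then $K=\langle x,y\rangle$ is abelian, and by Lemma~\ref{lift}
no set of odd size lies in $\Fix(K)$. If $K$ has an element of order $4$, then $K\le\langle g\rangle$ for some $g$ of order $8$ by~(M3).
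Taking every second point in each cycle of $g$ on $\Omega$, we get a set of size $11$ which $g$ maps to its complement, a contradiction.
Otherwise a Sylow $2$-subgroup of $K$ has exponent at most $2$. It fixes some $\alpha\in\Delta$, so it lies in $N_\alpha$ by~(M1)
and fixes a point of $\Omega$. The $K$-orbit of this point has odd size, again a contradiction.

Now let $w\in V$, $w\ne t$. If $f_L(w)=0$ for some $L\in\mathcal L$, then $w$ is a commutator by Lemmas~\ref{lift} and~\ref{fix}(c),
applied to $x\in L$ of order $11$ and $y=1$.
So assume that $f_L(w)=1$ for all $L$. By Lemma~\ref{fix}(d), $w$ meets every pair evenly, that is,
$w=\sum_{\delta\in S}p_\delta$ for some $S\subseteq\Delta$. Here $|S|$ is odd since $f_L(w)=1$, and $|S|\le9$ since $w\neq t$.

Choose $\beta\in S$ and distinct $\alpha,\gamma\in\Delta\setminus S$. By $3$-transitivity, some $g\in M$ of order $8$ fixes $\alpha$ and swaps $\beta$ with $\gamma$.
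The subspace $U=\{u+u^g: u\in V\}$ consists of the commutators $[u,g]$, so it suffices to show that $w\in U$.
For $\omega\in p_\beta$ and $u=\{\omega,\omega^g\}$, Lemma~\ref{fix}(a) gives $u+u^g=p_\beta$, so $p_\beta\in U$.
The set $S\setminus\{\beta\}$ has even size and lies in the $8$-cycle of $g$ on $\Delta$, so it is a sum of sets $\{\delta,\delta^g\}$.
Hence $w+p_\beta$ is a sum of vectors $p_\delta+p_\delta^{\,g}\in U$.
\end{proof}

\begin{lemma}
If $z\in M$ is an involution, then $zV$ consists of commutators.
\end{lemma}
\begin{proof}
Let $\alpha,\beta,\gamma\in\Delta$ be the fixed points of $z$, and let $L_1,\dots,L_4\in\mathcal L$ be the subgroups containing $z$.
By Lemma~\ref{fix}(d), $f_{L_1}+\dots+f_{L_4}$ is a nonzero vector of $P$, so it equals $\sum_{\delta\in S}p_\delta$
for a unique set $S\subsetneq\Delta$ of odd size. This set is invariant under $C_M(z)$, so $S=\{\alpha,\beta,\gamma\}$ by~(M4). Therefore
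\[
f_{L_1}+f_{L_2}+f_{L_3}+f_{L_4}+p_\alpha+p_\beta+p_\gamma=0\quad\text{in }V^*.
\]
As the number of terms is odd, every $w\in V$ is annihilated by at least one of them.
By Lemmas~\ref{lift} and~\ref{fix}(b,c), it remains to write $z=[x,y]$ in each $L_i$ with $x$ of order $11$,
and to write $z$ as the commutator of two generators in each of $M_\alpha$, $M_\beta$, $M_\gamma$.
Both $\PSL_2(11)$ and $A_6$ have a single class of involutions, so one example of each kind is enough.

In $\PSL_2(11)$ we have
\[
\left[\begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}0&7\\3&0\end{pmatrix}\right]=\begin{pmatrix}-1&-1\\2&1\end{pmatrix},
\]
where the first matrix has order $11$ and the last one has square $-I$.

Next, identify $N_\alpha$ with $A_6$ and, in the usual notation for $A_6$, take $x=(1,2,3,4,5)$ and $x'=(1,4,5,3,2)$.
These elements generate $A_5$, and $x^{-1}x'=(1,3)(2,4)$.
They are not conjugate in $A_6$, since the odd permutation $(2,4,3,5)$ conjugates $x$ to $x'$ and $C_{S_6}(x)=\langle x\rangle$.
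However, $x$ is conjugate to $x^{-1}$ in $A_5$, so $x'=x^y$ for some $y\in M$ by~(M3).
As $\alpha$ is the only fixed point of $x$ and of $x'$ on $\Delta$, we have $y\in M_\alpha\setminus N_\alpha$.
Thus $[x,y]$ is an involution, and $K=\langle x,y\rangle$ has the subgroup $K\cap N_\alpha\ge A_5$ of index $2$.
If this subgroup were $A_5$, then $K$ would be $S_5$ or $A_5\times C_2$ and would have an involution outside $N_\alpha$, contrary to~(M1).
Since $A_5$ is maximal in $A_6$, we conclude that $K=M_\alpha$.
\end{proof}

\begin{lemma}
If $c\in M$ has order greater than $2$, then $cV$ consists of commutators.
\end{lemma}
\begin{proof}
The set of commutators of $G$ is closed under conjugation and inversion, so by~(M3) it suffices to treat one element $c$ of each of the orders $3,4,5,6,8,11$.
Put $b=a^{sas}=(2,7,3,8,11,6,1,10,5,4,9)$. Then
\begin{align*}
a^{-4}b^3&=(2,3,9)(4,10,5)(6,8,7),\\
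a^{-9}b^4&=(2,3,7,8)(5,6,10,9),\\
a^{-5}b^4&=(1,6,9,3,8)(2,10,7,11,4),\\
a^{-4}b^4&=(1,10,4,5,9,7)(2,8,3)(6,11),\\
a^{-3}b^4&=(1,8,7,3,5,11,10,6)(4,9),\\
a^{-1}b^4&=(1,5,3,11,2,9,10,8,6,7,4).
\end{align*}
In particular, the order of $\langle a,b\rangle$ is divisible by $88$. Its index therefore divides $90$, and $\langle a,b\rangle=M$ by~(M2).

Let $c=a^{-i}b^j$ be one of the six elements above. Both $i$ and $j$ belong to $\{1,3,9,5,4\}$, the set of powers of $3$ modulo $11$,
so $b^j=(a^i)^y$ for some $y\in M$ by~(M3). Then $c=[a^i,y]$, and $\langle a^i,y\rangle$ contains $a$ and $b$, so it is $M$.
Since $\Fix(M)=0$, Lemma~\ref{lift} shows that every element of $cV$ is a commutator.
\end{proof}

\section{Acknowledgements}

The group $G$, the statements of the Theorem and the Corollary, and the use of central products are due to Skresanov~\cite{skresanov}.
No novelty is claimed for Lemma~\ref{lift}. Its necessity part for commuting $x,y$ underlies the examples of Isaacs~\cite{isaacs}
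and Guralnick~\cite{gural}, and the formula for a commutator in a split extension is also recorded in~\cite{hs}.

\end{document}
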